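\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{parskip}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{remark}[prop]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\cc}{c_{\rm crit}}
\newcommand{\Uc}{U_{\rm crit}}
\newcommand{\pc}{p_{\rm crit}}
\newcommand{\Oh}{\mathcal{O}}

\begin{document}

\title{An elementary derivation of the front speed\\ in the Burgers-FKPP equation with cut-off}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short, self-contained proof of a theorem of Popovi\'c, Ptashnyk, and Sattar on the Burgers-FKPP equation with a Heaviside cut-off. The theorem states that there is a unique travelling front, and it determines how far the cut-off lowers the speed of that front. We obtain the asymptotics for every advection strength from one identity for exponential moments of the front, evaluated at one complex exponent in the pulled regime and at two real exponents in the pushed regime. Neither blow-up nor normal form theory is needed. At the transition between the regimes, the argument also gives the next term in the expansion of the speed.
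\end{abstract}

\section{Introduction}\label{sec:intro}

A reaction-diffusion equation that approximates a system of $N$ particles allows growth at densities below $\eps=\frac1N$, where there are no particles to react. Brunet and Derrida \cite{BD} proposed switching off the reaction at such densities. For the Fisher-Kolmogorov-Petrowskii-Piscounov (FKPP) equation, their matching argument predicts that this cut-off lowers the front speed by about $\pi^2/(\ln\eps)^2$. Dumortier, Popovi\'c, and Kaper \cite{DPK} proved the prediction by geometric desingularisation (``blow-up''), and Benguria, Depassier, and Loss \cite{BDL} gave a variational proof. For pushed fronts, the shift is instead a power of $\eps$; see, e.g., \cite{BDH}.

Both types of behaviour occur in the Burgers-FKPP equation
\begin{equation}\label{pde0}
\frac{\partial u}{\partial t}+ku\frac{\partial u}{\partial x}=\frac{\partial^2u}{\partial x^2}+u(1-u),
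\end{equation}
where $k>0$ is the advection strength. With $\xi=x-ct$ and $u(x,t)=U(\xi)$, Equation~\eqref{pde0} becomes
\begin{equation}\label{ode}
U''+cU'+U=kUU'+U^2.
\end{equation}
A \emph{front} is a solution for which $(U,U')$ tends to $Q^-=(1,0)$ as $\xi\to-\infty$ and to $Q^+=(0,0)$ as $\xi\to\infty$. We recall the following result for orientation; our proof does not depend on it.

\begin{thm}[see \cite{MO,AHR}]\label{thm:known}
Equation~\eqref{ode} has a monotone front if and only if $c\ge\cc$, where
\[
\cc=\begin{cases}2&\text{if } k\le2,\\ \frac k2+\frac2k&\text{if } k>2.\end{cases}
\]
\end{thm}

The ``critical'' front, of speed $\cc$, is pulled for $k\le2$ and pushed for $k>2$. Popovi\'c, Ptashnyk, and Sattar \cite{PPS} applied a Heaviside cut-off $H(u-\eps)$ to both the advection and the reaction, which gives
\begin{equation}\label{pde}
\frac{\partial u}{\partial t}+ku\frac{\partial u}{\partial x}H(u-\eps)=\frac{\partial^2u}{\partial x^2}+u(1-u)H(u-\eps).
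\end{equation}
A front for \eqref{pde} is a $C^1$ function $U$, with the same limits as above, that solves \eqref{ode} where $U>\eps$ and $U''+cU'=0$ where $U<\eps$. Our purpose is to give a simple proof of the main result of \cite{PPS}, which we state in the following form.

\begin{thm}\label{thm:main}
Let $k>0$ and $\eps\in(0,1)$. There is exactly one speed $c(\eps)\in\mathbb R$ for which Equation~\eqref{pde} has a front. That front is strictly decreasing and unique up to translation. Moreover, $\Delta c(\eps)=\cc-c(\eps)$ is positive and, as $\eps\to0^+$,
\begin{equation}\label{dc}
\Delta c(\eps)=[1+o(1)]\times\begin{cases}
\dfrac{\pi^2}{(\ln\eps)^2}&\text{if } k<2,\\[3mm]
\dfrac{\pi^2}{4(\ln\eps)^2}&\text{if } k=2,\\[3mm]
\dfrac{2}{k^{1+8/k^2}}\dfrac{(k^2-4)^{4/k^2}}{\Gamma(1+4/k^2)\Gamma(1-4/k^2)}\,\eps^{1-4/k^2}&\text{if } k>2.
\end{cases}
\end{equation}
In particular, $c(\eps)\to\cc$.
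\end{thm}

\begin{remark}
In \cite{PPS}, existence and uniqueness are shown for $\eps$ small and $c$ close to $\cc$. The statement there also includes $\eps=0$, where it refers to the critical front of \eqref{pde0}; we cover that case in Remark~\ref{rem:zero}. For $k\le2$, we prove a sharper version of \eqref{dc} in Proposition~\ref{prop:pulled}.
\end{remark}

The proof in \cite{PPS} constructs a singular orbit in two blow-up charts and then studies the passage past an equilibrium through normal forms. For $k\le2$, the asymptotics of that passage is taken from \cite{DPK} and subsequent articles. For $k>2$, it requires the solution of a variational equation by hypergeometric functions and a bootstrap estimate for resonant terms. We replace all of this by multiplying \eqref{ode} with $e^{\lambda\xi}$ and integrating up to the cut-off. The two nonlinear terms then merge into one, with coefficient $\frac k2\lambda-1$. At $\lambda=1$, that coefficient is negative, zero, or positive according as $k<2$, $k=2$, or $k>2$, which accounts for the three cases in \eqref{dc}.

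The ingredients have precedents. Berestycki, Brunet, and Derrida \cite{BBD} used an exact relation for the exponential moments of $u^2$ to compute the position of time-dependent FKPP fronts. An, Henderson, and Ryzhik \cite{AHR} observed that an exponential moment is conserved by \eqref{pde0} in a moving frame when $k=2$; their ``shape defect function'' \cite{AHR2} is a special case of the quantity $Z_\lambda$ below. Our phase condition for $k\le2$ is a rigorous version of the matching to a damped sine wave in \cite{BD}, with $\arg Z_\lambda$ acting as a Pr\"ufer angle. Finally, the phase-plane comparison that gives existence is classical \cite{HR}, and existence and uniqueness for all $\eps\in(0,1)$ were shown in \cite{TNT} in the absence of advection.

Section~\ref{sec:identity} reduces the problem to a scalar matching condition and derives the moment identity. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and Section~\ref{sec:discussion} comments on the scope of the method. Appendix~\ref{app} treats a cut-off in the reaction alone.

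\section{Matching and a moment identity}\label{sec:identity}

Throughout, we write
\[
a=\frac k2\quad\text{and}\quad m=\max\{1,a\},\quad\text{so that}\quad \cc=m+\frac1m.
\]

\subsection{Dynamics for \texorpdfstring{$U>\eps$}{U > epsilon} (``Outer region'')}

For every $c\in\mathbb R$, the point $Q^-$ is a saddle for \eqref{ode}. Let $U_c$ be the solution on the branch of its unstable manifold that enters $\{U<1,\ U'<0\}$. While $0<U_c<1$, the derivative $U_c'$ remains negative, because $U''=-U(1-U)<0$ wherever $U'=0$. Also, $U_c$ cannot converge to a limit in $(0,1)$, because $(U'+cU-aU^2)'=-U(1-U)$. Hence, $U_c$ decreases through all of $(0,1)$, and we normalise it by $U_c(0)=\frac12$. Along this part of the orbit, $U_c'=-p_c(U_c)$, where $p_c>0$ on $(0,1)$ and
\begin{equation}\label{p}
\frac{dp_c}{dU}=c-kU-\frac{U(1-U)}{p_c},\qquad p_c(1^-)=0.
\end{equation}
When $c=\cc$, we write $\Uc$ and $\pc$.

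\begin{lem}\label{lem:comp}
The following statements hold on $(0,1)$.
\begin{enumerate}
\item[(i)] If $c<\tilde c$, then $0\le p_c-p_{\tilde c}\le\tilde c-c$.
\item[(ii)] We have $\pc(U)\le mU(1-U)$, with equality if $k\ge2$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $\frac{dw}{dU}=gw-h$ and $w(1^-)=0$, where $g,h\ge0$. If $w$ were negative at some point, it would decrease from there on, contradicting $w(1^-)=0$. Thus $w\ge0$, whence $\frac{dw}{dU}\ge-h$ and
\[
0\le w(U)\le\int_U^1h.
\]
For (i), take $w=p_c-p_{\tilde c}$; by \eqref{p}, $g=U(1-U)/(p_cp_{\tilde c})$ and $h=\tilde c-c$. For (ii), take $w=mU(1-U)-\pc$; then $g=1/(m\pc)$ and $h=(2m-k)U$, which vanishes if $k\ge2$.
\end{proof}

By (ii), $\Uc$ is positive on $\mathbb R$ and is a front for \eqref{ode}. For $k\ge2$, it equals $(1+e^{a\xi})^{-1}$.

\subsection{Dynamics for \texorpdfstring{$U<\eps$}{U < epsilon} (``Inner region'')}

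\begin{lem}\label{lem:match}
Let $\eps\in(0,1)$. Equation~\eqref{pde} has a front of speed $c$ if and only if
\begin{equation}\label{match}
p_c(\eps)=c\eps.
\end{equation}
In that case, the front is given up to translation by
\begin{equation}\label{front}
U(\xi)=\begin{cases}U_c(\xi)&\text{if }\xi\le L,\\ \eps e^{-c(\xi-L)}&\text{if }\xi\ge L,\end{cases}
\end{equation}
where $L$ is the first point at which $U_c=\eps$.
\end{lem}

\begin{proof}
If \eqref{match} holds, then $c>0$, and \eqref{front} is a front. Conversely, a front follows the unstable manifold of $Q^-$ until it first equals $\eps$. It cannot have a maximum above $1$, since $U''=U(U-1)>0$ there. After a translation, it therefore equals $U_c$ on $(-\infty,L]$, and $U'(L)=-p_c(\eps)<0$. Beyond $L$, the equation $U''+cU'=0$ keeps $U'$ negative, so $U$ never returns to $\eps$. Hence, $U'+cU$ is constant on $[L,\infty)$ and equals its limit, which is zero. This gives \eqref{match} and \eqref{front}.
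\end{proof}

\subsection{The moment identity}

Let $U$ be the front in \eqref{front}. For $\lambda\in\mathbb C$, we define
\[
Z_\lambda=aU^2-U'+(\lambda-c)U.
\]
Since $U(L)=\eps$ and $U'(L)=-c\eps$, we have
\begin{equation}\label{ZL}
Z_\lambda(L)=\eps(\lambda+a\eps).
\end{equation}

\begin{lem}\label{lem:id}
For $\operatorname{Re}\lambda>0$ and $\xi\le L$,
\begin{equation}\label{id}
e^{\lambda\xi}Z_\lambda(\xi)=(\lambda^2-c\lambda+1)\int_{-\infty}^\xi e^{\lambda s}U\,ds+(a\lambda-1)\int_{-\infty}^\xi e^{\lambda s}U^2\,ds.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{ode}, $kUU'-U''-cU'=U-U^2$, and so
\[
Z_\lambda'+\lambda Z_\lambda=U-U^2+a\lambda U^2+\lambda(\lambda-c)U.
\]
Multiply by $e^{\lambda\xi}$ and integrate, noting that $Z_\lambda$ is bounded.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Existence and uniqueness of \texorpdfstring{$c(\eps)$}{the speed}}

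\begin{prop}\label{prop:exist}
For each $\eps\in(0,1)$, Equation~\eqref{match} has exactly one real solution $c(\eps)$, and $0<c(\eps)<\cc$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:comp}, $F(c)=p_c(\eps)-c\eps$ is continuous and strictly decreasing, with $F(0)>0$ and $F(\cc)\le(m-\cc)\eps<0$.
\end{proof}

Together with Lemma~\ref{lem:match}, this proves all of Theorem~\ref{thm:main} except for \eqref{dc}.

\subsection{Asymptotics of \texorpdfstring{$\Delta c$}{the correction}}

From now on, $c=c(\eps)$ and $\eps<\frac12$, so that $L>0$. All constants depend on $k$ only. Since $p_c\ge\pc$, the front $U$ descends from $\frac12$ at least as fast as $\Uc$ does. Thus,
\begin{equation}\label{bounds}
\tfrac12\le U\le1\quad\text{on }(-\infty,0]\qquad\text{and}\qquad 0<U\le\Uc\quad\text{on }[0,L].
\end{equation}

\subsubsection{The pulled regime: \texorpdfstring{$k\le2$}{k at most 2}}

Here, we choose $\lambda$ so that the first term on the right of \eqref{id} vanishes.

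\begin{prop}\label{prop:pulled}
As $\eps\to0^+$,
\[
\Delta c=\begin{cases}
\dfrac{\pi^2}{(\ln\eps)^2}+\Oh(|\ln\eps|^{-3})&\text{if }k<2,\\[3mm]
\dfrac{\pi^2}{4(\ln\eps)^2}+\dfrac{\pi^2\ln|\ln\eps|}{2|\ln\eps|^3}+\Oh(|\ln\eps|^{-3})&\text{if }k=2.
\end{cases}
\]
\end{prop}

\begin{proof}
We first check that $c\to2$. Fix $b\in(0,2)$. The limit $p_b(0^+)$ exists, since $p_b(U)-bU$ is monotone by \eqref{p}. It is positive, because $Q^+$ is a focus at speed $b$, and no orbit can tend to a focus within one quadrant. For small $\eps$, we therefore have $F(b)>0$, that is, $c>b$.

We may hence write $c=2\cos\phi$, with $\phi\to0^+$, and take $\lambda=e^{i\phi}$. Then $\lambda^2-c\lambda+1=0$, and \eqref{id} becomes
\begin{equation}\label{ZJ}
Z_\lambda(\xi)=(a\lambda-1)e^{-\lambda\xi}J(\xi),\quad\text{where}\quad J(\xi)=\int_{-\infty}^\xi e^{\lambda s}U^2\,ds.
\end{equation}

Next, we estimate $J$. At speed $2$, the linearisation at $Q^+$ has the double eigenvalue $-1$, so $\Uc(s)=\Oh(e^{-2s/3})$ as $s\to\infty$. By \eqref{bounds}, $U(s)^2\le C\min\{1,e^{-4s/3}\}$ for $s\le L$. Also, $|e^{\lambda s}-e^s|\le\phi|s|\max\{e^s,e^{s/2}\}$ when $\phi\le\frac\pi3$. It follows that, uniformly for $\xi\in[0,L]$,
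\[
J(\xi)=\int_{-\infty}^\xi e^sU^2\,ds+\Oh(\phi),
\]
where the integral is bounded above by a constant and below by $\frac14$. Therefore,
\begin{equation}\label{J}
\ln|J(\xi)|=\Oh(1)\quad\text{and}\quad\arg J(\xi)=\Oh(\phi),
\end{equation}
with $\arg$ denoting the principal value.

We now compare arguments in \eqref{ZJ}. Both $\operatorname{Im}Z_\lambda=U\sin\phi$ and $\operatorname{Im}(a\lambda-1)=a\sin\phi$ are positive, so the arguments of $Z_\lambda$ and $a\lambda-1$ lie in $(0,\pi)$. The function
\[
\arg Z_\lambda(\xi)-\arg(a\lambda-1)+\xi\sin\phi-\arg J(\xi)
\]
is thus continuous on $[0,L]$. It takes values in $2\pi\mathbb Z$, and its modulus at $\xi=0$ is less than $2\pi$, so it vanishes identically. By \eqref{ZL}, $\arg Z_\lambda(L)=\Oh(\phi)$ and $\ln|Z_\lambda(L)|=\ln\eps+\Oh(1)$. The argument and the modulus of \eqref{ZJ} at $\xi=L$ hence give
\[
L\sin\phi=\arg(a\lambda-1)+\Oh(\phi)\quad\text{and}\quad L\cos\phi=|\ln\eps|+\ln|a\lambda-1|+\Oh(1).
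\]
Eliminating $L$, and using $\cot\phi=\phi^{-1}+\Oh(\phi)$, we find
\begin{equation}\label{phase}
\frac{\arg(ae^{i\phi}-1)}{\phi}=|\ln\eps|+\ln|ae^{i\phi}-1|+\Oh(1).
\end{equation}

If $k<2$, then $ae^{i\phi}-1$ tends to $a-1<0$ and has argument $\pi+\Oh(\phi)$. Equation~\eqref{phase} reads
\[
\frac\pi\phi=|\ln\eps|+\Oh(1).
\]
If $k=2$, then $ae^{i\phi}-1=2\sin(\frac\phi2)e^{i(\pi+\phi)/2}$, and \eqref{phase} reads $\frac{\pi}{2\phi}=|\ln\eps|+\ln\phi+\Oh(1)$. Since $\ln\phi=o(\phi^{-1})$, this implies $\phi|\ln\eps|\to\frac\pi2$, and then
\[
\frac\pi{2\phi}=|\ln\eps|-\ln|\ln\eps|+\Oh(1).
\]
In both cases, the claim follows from $\Delta c=2-2\cos\phi=\phi^2+\Oh(\phi^4)$.
\end{proof}

\subsubsection{The pushed regime: \texorpdfstring{$k>2$}{k greater than 2}}

Now $a>1$, and we set $\theta=a^{-2}=4/k^2\in(0,1)$.

\begin{prop}\label{prop:pushed}
As $\eps\to0^+$,
\[
\Delta c=\frac{(1-\theta)^\theta}{a\,\Gamma(1+\theta)\Gamma(1-\theta)}\,\eps^{1-\theta}[1+o(1)].
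\]
\end{prop}

\begin{proof}
We have $\lambda^2-c\lambda+1=(\lambda-a)(\lambda-\frac1a)+\lambda\Delta c$. Taking $\xi=L$ in \eqref{id}, first with $\lambda=\frac1a$ and then with $\lambda=a$, and using \eqref{ZL}, we obtain
\begin{align}
\Delta c\int_{-\infty}^Le^{s/a}U\,ds&=(1+a^2\eps)\,\eps^{1-\theta}\big(\eps e^{aL}\big)^\theta,\label{slow}\\
\Delta c\int_{-\infty}^Le^{as}U\,ds+\frac{a^2-1}{a}\int_{-\infty}^Le^{as}U^2\,ds&=(1+\eps)\,\eps e^{aL}.\label{fast}
\end{align}
Since $\Uc=(1+e^{as})^{-1}$, the bounds in \eqref{bounds} imply
\begin{equation}\label{dom}
U(s)\le\min\{1,e^{-as}\}\quad\text{for }s\le L.
\end{equation}
In particular, $\eps e^{aL}\le1$. The integral in \eqref{slow} is at least $\frac a2$, by \eqref{bounds}, so $\Delta c=\Oh(\eps^{1-\theta})$. The first term in \eqref{fast} is at most $(\frac1a+L)\Delta c=\Oh(\eps^{1-\theta}|\ln\eps|)$ and thus tends to zero.

As $c\to\cc$, Lemma~\ref{lem:comp}(i) shows that the initial data $(\frac12,-p_c(\frac12))$ of $U_c$ converge to those of $\Uc$. Hence, $U_c\to\Uc$ locally uniformly, and $L\to\infty$ because $\Uc>0$. Dominated convergence applies, by \eqref{dom} and $a>1$. With the substitution $y=e^{as}$, it gives
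\begin{align*}
\int_{-\infty}^Le^{as}U^2\,ds&\to\frac1a\int_0^\infty\frac{dy}{(1+y)^2}=\frac1a,\\
\int_{-\infty}^Le^{s/a}U\,ds&\to\frac1a\int_0^\infty\frac{y^{\theta-1}}{1+y}\,dy=\frac{\Gamma(\theta)\Gamma(1-\theta)}a=a\,\Gamma(1+\theta)\Gamma(1-\theta).
\end{align*}
Equation~\eqref{fast} now yields $\eps e^{aL}\to1-\theta$, and \eqref{slow} gives the result.
\end{proof}

Since $(1-\theta)^\theta/a=2(k^2-4)^{4/k^2}/k^{1+8/k^2}$, Propositions~\ref{prop:pulled} and~\ref{prop:pushed} establish \eqref{dc}. This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}\label{rem:zero}
For $\eps=0$, the front of speed $\cc$ is $\Uc$; it is unique up to translation, since it must lie on the same branch of the unstable manifold of $Q^-$. No monotone front for \eqref{ode} is slower. Indeed, if one has speed $b$, then $p_b(0^+)=0$, and \eqref{p} gives $p_b(\eps)<b\eps$ for all $\eps\in(0,1)$. Hence $b>c(\eps)$, and letting $\eps\to0^+$ shows that $b\ge\cc$.
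\end{remark}

\section{Discussion}\label{sec:discussion}

Apart from elementary facts about planar ordinary differential equations, the proof uses only the comparison in Lemma~\ref{lem:comp} and the identity in Lemma~\ref{lem:id}. The reason that little information on the front is required is that $U^2$ decays faster than the weights $e^{\lambda s}$ grow, so its moments are determined by the bulk of the front. For $k\le2$, it is enough that the relevant moment is nearly real and of order one, which also explains why the leading term in \eqref{dc} does not depend on $k$ when $k<2$. For $k>2$, the moments of the explicit critical front supply the constant.

The possibility of finding the next term in the expansion at $k=2$ was raised in \cite[Section~4]{PPS}. Proposition~\ref{prop:pulled} shows that this term has order $\ln|\ln\eps|/|\ln\eps|^3$; it arises because the factor $a\lambda-1$ in \eqref{ZJ} is then of size $\phi$. Our estimates are not uniform as $k\to2$, and we have not studied the cross-over between the regimes. For an exactly soluble model with a cut-off, such a cross-over was described by Derrida \cite{D}. We have also restricted attention to the Heaviside cut-off. A different cut-off below $\eps$ would leave \eqref{id} intact, but would change the matching condition \eqref{match} and the boundary value \eqref{ZL}.

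\appendix
\section{Cut-off in the reaction kinetics only}\label{app}

It is shown in \cite[Appendix~A]{PPS} that the same asymptotics holds if the factor $H(u-\eps)$ is removed from the advection term in \eqref{pde}. Our proof covers that variant with minor changes.

In the inner region, the equation is now $U''+(c-kU)U'=0$. As before, $U'$ keeps its sign, and the conserved quantity is $U'+cU-aU^2$. Condition \eqref{match} therefore becomes
\[
p_c(\eps)=c\eps-a\eps^2.
\]
This forces $c>a\eps$, so the solution of $U'=-U(c-aU)$ with $U(L)=\eps$ does decrease to zero. In Proposition~\ref{prop:exist}, $F$ is replaced by $F+a\eps^2$, which is positive at $c=0$ and at most $-\eps/m$ at $c=\cc$. Finally, \eqref{ZL} simplifies to $Z_\lambda(L)=\eps\lambda$, which removes the factors $1+a^2\eps$ and $1+\eps$ from \eqref{slow} and \eqref{fast}. The proofs of Propositions~\ref{prop:pulled} and~\ref{prop:pushed} are otherwise unchanged.

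\end{document}
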